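\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Spectral convergence of landmark diffusion]{Spectral convergence of landmark diffusion:\\ a short proof by local averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roseland is a spectral embedding in which data points communicate only through a small set of landmarks. Shen and Wu showed that, for a suitable landmark density, its eigenvalues and eigenfunctions converge with a rate to those of the Laplace--Beltrami operator, the eigenfunctions in $L^\infty$. We give a short, self-contained proof. Up to a factor close to one, the Dirichlet form of Roseland is an integrated local variance, and by Cauchy--Schwarz a local variance controls the gradient of the local mean with the sharp constant. This one estimate gives both the lower bound for the eigenvalues and, through Nash's inequality, the passage from $L^2$ to $L^\infty$. The resulting rates are faster than the original ones.
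\end{abstract}

\keywords{Graph Laplacian, diffusion maps, landmark, Roseland, spectral convergence}
\maketitle

\section{Introduction}

The diffusion map \cite{CL} embeds $n$ data points by the eigenvectors of an $n\times n$ transition matrix. Roseland \cite{SLW,SW} lowers the cost by making each transition pass through one of $m\ll n$ landmarks. Its main theoretical support is the spectral convergence theorem of Shen and Wu \cite[Theorem 5]{SW}: when the data lie on a closed manifold and the landmark density is proportional to the inverse square of the data density, Roseland recovers the eigenpairs of the Laplace--Beltrami operator, with a uniform error bound for the eigenfunctions. The purpose of this paper is to give a simple proof of that theorem.

\subsection{Related work -- spectral convergence}

There are two established approaches. The first compares integral operators \cite{LBB,DWW}, and it is the one taken in \cite{SW}. There, the empirical operator is compared with a population operator by Glivenko--Cantelli classes, entropy integrals, collectively compact convergence and resolvent estimates. The population operator is then compared with the Laplacian by appeal to a long argument of Dunson, Wu and Wu \cite{DWW}. Variants of Roseland have since been studied \cite{LAD,LAVDM}, but we know of no second proof of its spectral convergence.

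The second approach, developed for ordinary graph Laplacians, is variational. It goes back to Burago, Ivanov and Kurylev \cite{BIK}, and it needs an interpolation from vectors to functions that hardly increases the energy. This is built by optimal transport in \cite{GGHS,CG}. Cheng and Wu \cite{CW}, whose proof is the closest to ours, build it from the heat kernel and its short-time asymptotics. Pointwise convergence then gives an $\ell^2$ bound for eigenvectors, by a step of \cite{CG} that we also use. The upgrade to $\ell^\infty$ in \cite{CGL} rests on a separate Lipschitz regularity theory. More recent results use heat kernel PCA \cite{Wahl}, multiscale Poincar\'e inequalities \cite{GLV,Divol} or perturbation expansions \cite{BP}.

\subsection{Related work -- Markov chains}

Our tools are borrowed from this field. Roseland is one marginal of a two-component Gibbs sampler, and the link between such samplers and conditional variances is classical \cite{LWK}. The bound for the gradient of a mean by a variance is the Cram\'er--Rao inequality. Andrieu and Power \cite{AP} use it with a smoothing kernel, in the same way as we do, to transfer Poincar\'e inequalities from diffusions on $\mathbb R^d$ to Markov chains. The passage from $L^2$ to $L^\infty$ is Nash's method \cite{Nash}, whose form for finite chains can be found in \cite{DS}.

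\subsection{Our contribution}

We observe that the plain Gaussian local average of a vector, its Nadaraya--Watson smoother, is an interpolation that does all the work. It needs no transport map and no heat kernel, its energy estimate takes three lines, and the same estimate replaces the regularity theory. We never study the spectrum of a population operator. Besides calculus and linear algebra, the proof uses Bernstein's inequality, the min--max principle, and the Sobolev and Nash inequalities on the manifold. No lemma from the graph Laplacian literature is assumed. The robustness theorem of \cite{SW} is a separate result and is not treated here.

\subsection{Organization of the paper}

Section \ref{sec:alg} recalls the algorithm, Section \ref{sec:main} states the results, and Section \ref{sec:disc} discusses them. The appendices contain the proofs.

\section{The Roseland algorithm in brief}\label{sec:alg}

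Let $\mathcal X=\{x_j\}_{j=1}^n\subset\mathbb R^D$ be the data, $\{y_l\}_{l=1}^m\subset\mathbb R^D$ the landmarks, and $\epsilon>0$ the bandwidth. Put $k(x,y)=(\pi\epsilon)^{-d/2}e^{-|x-y|^2/\epsilon}$. The landmark affinity and the degree are
\[
\widehat w(x,x')=\frac1{\kappa m}\sum_{l=1}^mk(x,y_l)k(y_l,x'),\qquad q(x)=\frac1n\sum_{j=1}^n\widehat w(x,x_j).
\]
The numbers $d$ and $\kappa>0$ are specified in Section \ref{sec:model}. They cancel in the operators
\[
Tf(x)=\frac1{nq(x)}\sum_{j=1}^n\widehat w(x,x_j)f(x_j),\qquad L=\frac{I-T}{\tau},\qquad\tau=\frac\epsilon2 .
\]
Here $T$ is the operator $\widehat T_{\mathrm{ref},\epsilon,n}$ of \cite{SW}. It is a contraction for the supremum norm.

On $\mathcal X$, the operator $T$ acts as the Roseland transition matrix $A$. Let $\mu=\frac1n\sum_jq(x_j)\delta_{x_j}$, and write $\langle\cdot,\cdot\rangle_\mu$ and $\norm{\cdot}_\mu$ for the inner product and norm of $L^2(\mu)$. Since $A$ is stochastic and $(\widehat w(x_i,x_j))$ is a Gram matrix, $A$ is self-adjoint on $L^2(\mu)$, preserves $\mu$-integrals, and has its spectrum in $[0,1]$. Its Dirichlet form is
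\[
\En(f)=\frac1\tau\langle f,(I-A)f\rangle_\mu=\frac1{2\tau n^2}\sum_{i,j}\widehat w(x_i,x_j)\big(f(x_i)-f(x_j)\big)^2 .
\]
Let $\widehat\lambda_1\le\dots\le\widehat\lambda_n$ be the eigenvalues of $(I-A)/\tau$. As $Tf$ depends only on $f|_{\mathcal X}$, an eigenvector $f$ of $A$ with eigenvalue $a\ne0$ has exactly one extension to an eigenfunction of $T$, namely $Tf/a$. So the $\widehat\lambda_i$ below $1/\tau$ are exactly the eigenvalues of $L$ other than $1/\tau$, with the same multiplicities. We denote the corresponding eigenfunctions by $\widehat u_i$.

\section{Convergence of Roseland under the manifold setup}\label{sec:main}

\subsection{Manifold model}\label{sec:model}

Let $M\subset\mathbb R^D$ be a smooth, compact, connected submanifold of dimension $d\geq1$ without boundary, with volume measure $dV$. The data are i.i.d.\ with a positive density $p=p_X\in C^4(M)$. The landmarks are i.i.d.\ with a positive density $p_Y$ satisfying the design condition of \cite{SW},
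\[
\frac{2\nabla p_X}{p_X}+\frac{\nabla p_Y}{p_Y}=0,\qquad\text{that is,}\qquad p_Y=\kappa p^{-2}\ \text{ for a constant }\kappa>0 .
\]
Let $0=\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of $-\Delta$, with orthonormal eigenfunctions $u_i$. We write $\norm{\cdot}_r$ for the norm of $L^r(M,dV)$ and normalize $\norm{\widehat u_i}_2=1$.

Throughout, $3\le m\le n$ and $0<\epsilon\le1$. The errors are measured by
\[
\delta=\sqrt{\frac{\log m}{m\epsilon^{d/2}}},\qquad\theta=\epsilon+\delta,\qquad\eta=\epsilon+\frac{\delta}{\sqrt\epsilon}\ \ge\theta .
\]
The small constants $c\in(0,1)$, the large constants $C$, and the constants implied by $O(\cdot)$ depend only on $M$ and $p$.

\subsection{Kernel behavior on the two samples}

\begin{definition}
Set
\begin{gather*}
Gf(y)=\int_Mk(y,z)f(z)\,dV(z),\qquad\widehat Gf(y)=\frac1n\sum_{j=1}^nk(y,x_j)f(x_j),\qquad s=\widehat G1,\\
w(x,x')=\int_Mk(x,y)k(y,x')p(y)^{-2}\,dV(y).
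\end{gather*}
For $y\in M$, let $\nu_y$ be the probability measure on $\mathcal X$ that gives $x_j$ the mass $k(y,x_j)/(ns(y))$. The symbols $\E_y$, $\Var_y$ and $\Cov_y$ refer to $\nu_y$. The \emph{local average} of $f:\mathcal X\to\mathbb R$ is the smooth function $Qf(y)=\E_yf$ on $M$.
\end{definition}

Probability enters the paper only through the next statement.

\begin{proposition}\label{prop:kernel}
If $\theta\le c$, there is an event $\Omega$ of probability at least $1-Cm^{-2}$ on which, at all points and for all $f,u\in C^4(M)$,
\begin{gather}
\widehat w=(1+O(\delta))\,w,\label{eq:land}\\
|\widehat Gf-G(pf)|\le C\big(\delta|f|+\delta\sqrt\epsilon\,|\nabla f|+\epsilon\theta\norm f_{C^4}\big),\label{eq:data}
\end{gather}
and consequently
\begin{gather}
s=(1+O(\theta))\,p,\qquad q=(1+O(\theta))\,p^{-1},\label{eq:deg}\\
\E_y\big(u-u(y)\big)^2=\tau\Big(|\nabla u(y)|^2+O\big(\theta\norm u_{C^4}^2\big)\Big).\label{eq:second}
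\end{gather}
\end{proposition}

\subsection{Pointwise convergence}

\begin{theorem}[Bias and variance]\label{thm:point}
Let $\theta\le c$. On $\Omega$, every $u\in C^4(M)$ satisfies $\norm{Lu+\Delta u}_\infty\le C\eta\norm u_{C^4}$.
\end{theorem}

Both statements are proved in Appendix \ref{app:point}.

\subsection{Idea of analyzing the spectrum}

If the walk passes through the landmark $y$, its two endpoints are independent with law $\nu_y$. The stationary weight of a location $y$ is about $s(y)^2p_Y(y)$, which the design condition makes nearly constant. Hence $\tau\En(f)\approx\int\Var_yf\,dV(y)$. On the other hand, $\tau\nabla Qf$ is the covariance of $f$ with the tangential position, whose variance in each direction is about $\tau$. So $\tau|\nabla Qf|^2$ is at most about $\Var_yf$, and $\norm{\nabla Qf}_2^2$ is at most about $\En(f)$. Inequalities for functions on $M$ therefore pass to vectors on $\mathcal X$. Lemma \ref{lem:Q} makes this precise.

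\subsection{Spectral convergence}

For $K\in\mathbb N$, let $\Gamma_K=\min_{i\le K}\operatorname{dist}(\lambda_i,\operatorname{spec}(-\Delta)\setminus\{\lambda_i\})$ and
\[
\gamma=\min(\Gamma_K,1),\qquad\Lambda=1+\lambda_K,\qquad S=\Lambda^{d/2+5}.
\]

\begin{theorem}[Spectral convergence]\label{thm:main}
Let $\theta\le c$. On $\Omega$, the following hold for every $K$.
\begin{enumerate}
\item[(a)] If $S\theta\le c$, then $|\widehat\lambda_i-\lambda_i|\le CS\theta$ for all $i\le K$.
\item[(b)] If $S\eta\le c\gamma$, $i<K$ and $\lambda_i$ is simple, then $\norm{\pm\widehat u_i-u_i}_\infty\le CS^{3/2}\eta/\gamma$ for a suitable sign.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:spec}. The theorem of Shen and Wu follows in its whole range of bandwidths, with constants that do not depend on $K$.

\begin{corollary}[{\cite[Theorem 5]{SW}}]\label{cor:SW}
Fix $K$ and suppose that $\lambda_i$ is simple for $i<K$. Let $m=n^\beta$ with $\beta\in(0,1)$, and put $\zeta=(\sqrt{-\log\epsilon}+\sqrt{\log m})/\sqrt m$. Assume that $\epsilon\to0$ and $\zeta\epsilon^{-d}\to0$ as $n\to\infty$, and that
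\begin{equation}\label{eq:small}
\sqrt\epsilon\le\mathcal K_1\min\bigg(\Big(\frac{\min(\Gamma_K,1)}{\mathcal K_2+\lambda_K^{d/2+5}}\Big)^2,\ \frac1{(2+\lambda_K^{d+1})^2}\bigg),
\end{equation}
where $\mathcal K_1>0$ and $\mathcal K_2>1$ depend only on $M$ and $p$. Then, with probability $1-O(m^{-2})$, for all $i<K$ and suitable signs,
\[
\norm{\pm\widehat u_i-u_i}_\infty=O\big(\epsilon^{1/2}+\zeta\epsilon^{-2d-3/2}\big),\qquad
|\widehat\lambda_i-\lambda_i|=O\big(\epsilon^{3/4}+\zeta\epsilon^{-2d-2}\big).
\]
\end{corollary}

\begin{proof}
We have $\delta\le\zeta\epsilon^{-d/4}$, and \eqref{eq:small} gives $S\le S/\gamma\le C\epsilon^{-1/4}$. Thus $S\eta/\gamma\le C(\epsilon^{3/4}+\zeta\epsilon^{-(d+3)/4})$, which tends to $0$ because $(d+3)/4\le d$. So Theorem \ref{thm:main} applies for large $n$. It bounds the eigenvalue error by $C(\epsilon^{3/4}+\zeta\epsilon^{-(d+1)/4})$. As $S^{3/2}/\gamma\le C\epsilon^{-3/8}$, it bounds the eigenfunction error by $C(\epsilon^{5/8}+\zeta\epsilon^{-d/4-7/8})$. These imply the stated bounds.
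\end{proof}

\begin{remark}
The statement printed in \cite{SW} uses the eigenvalues of $(I-T)/\epsilon$, which are $\widehat\lambda_i/2$. It leaves out the kernel constant $\mu_{1,2}^{(0)}/d$ that appears in \cite[Theorem 1]{SW} and in the outline of the proof there. For $e^{-|x-y|^2/\epsilon}$ this constant is $1/2$. The eigenvalue claim needs it, and we have restored it by dividing by $\tau$. The eigenfunctions are unaffected. Note also that connectedness is not an extra hypothesis, since it is equivalent to the simplicity of $\lambda_1$.
\end{remark}

\section{Discussion and conclusion}\label{sec:disc}

\subsection{Variance control}

The variance bound of \cite[Theorem 2]{SW} loses a factor $\epsilon^{-d/4}$ against the diffusion map on $m$ points, and the loss is attributed there to the dependence among data--landmark pairs. Theorem \ref{thm:point} has no such loss. Each of \eqref{eq:land} and \eqref{eq:data} is uniform and concerns one sample only, so no dependent sum arises. For the same reason, the landmarks need not be independent of the data.

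\subsection{Spectral convergence rate}

Fix $K$. With $\epsilon=(\log m/m)^{2/(d+4)}$ the eigenvalue error is $O(\epsilon)$, and with $\epsilon=(\log m/m)^{2/(d+6)}$ the uniform eigenfunction error is $O(\epsilon)$. These are the exponents found in \cite{CW} for the ordinary graph Laplacian on $m$ points, where eigenvectors are measured in $\ell^2$. We do not claim that they are optimal.

\appendix

\section{Technical background}

\subsection{Two classical inequalities}

The Sobolev space $H^{d/2+5}(M)$, with norm $\norm{(1-\Delta)^{d/4+5/2}u}_2$, embeds in $C^4(M)$. Hence
\begin{equation}\label{eq:sob}
\norm u_{C^4}^2\le CS\norm u_2^2\qquad\text{for }u\in\operatorname{span}(u_1,\dots,u_K).
\end{equation}
We use Nash's inequality \cite{Nash} in the form
\begin{equation}\label{eq:nash}
\norm F_2^2\le C\big(r\norm{\nabla F}_2^2+r^{-d/2}\norm F_1^2\big)\qquad\text{for }F\in C^1(M),\ 0<r\le1 .
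\end{equation}
In $\mathbb R^d$ it follows by splitting Plancherel's integral at frequency $r^{-1/2}$. A partition of unity carries it to $M$ with an extra term $Cr\norm F_2^2$, which is absorbed for small $r$. Enlarging $C$ covers the remaining $r\le1$.

\subsection{The Gaussian kernel on a submanifold}

Given $y\in M$ and an orthonormal basis $e_1,\dots,e_d$ of $T_yM$, define $v=v(z)\in\mathbb R^d$ by $v_a=\langle e_a,z-y\rangle$. By compactness there is $r_0>0$ such that the points of $M$ with $|z-y|<r_0$ lie on a piece of $M$ of the form $z=y+\sum_av_ae_a+\psi(v)$, $|v|<r_0$. Here $\psi\perp T_yM$, $\psi(v)=O(|v|^2)$, and each derivative of $\psi$ is bounded uniformly in $y$. In this chart $|z-y|^2=|v|^2+|\psi(v)|^2$, and the metric is $I+O(|v|^2)$, so $\nabla$ and $\Delta$ are Euclidean at $v=0$. It follows that
\begin{gather}
\int_Me^{-|z-y|^2/(2\epsilon)}dV(z)\le C\epsilon^{d/2},\ \text{ so }\ \int_Mk(y,z)|z-y|^jdV(z)\le C\epsilon^{j/2}\quad(0\le j\le4),\label{eq:mom}\\
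f(z)=\sum_{|\alpha|\le3}\frac{\partial_v^\alpha f(y)}{\alpha!}\,v^\alpha+O\big(\norm f_{C^4}|z-y|^4\big)\qquad\text{for all }z\in M,\label{eq:taylor}
\end{gather}
the region $|z-y|\ge r_0$ being trivial in both lines. The next expansion is standard \cite{CL}; we include its proof.

\begin{lemma}\label{lem:G}
There is $\omega\in C^\infty(M)$ such that, with $H=\frac14\Delta+\omega$,
\[
Gf=f+O(\epsilon\norm f_{C^2}),\qquad Gf=f+\epsilon Hf+O(\epsilon^2\norm f_{C^4}).
\]
\end{lemma}

\begin{proof}
The Taylor expansion of $|\psi|^2$ starts in degree $4$, and that of $dV/dv-1$ in degree $2$. With $v=\sqrt\epsilon\,\xi$, we therefore have in the chart
\[
k(y,z)\,dV(z)=\pi^{-d/2}e^{-|\xi|^2}\Big(1+\epsilon P_0(\xi)+\epsilon^{3/2}P_1(\xi)+O\big(\epsilon^2(1+|\xi|)^C\big)\Big)d\xi,
\]
where $P_0$ is an even and $P_1$ an odd polynomial, both smooth in $y$. Multiply by the Taylor polynomial of $f$ of degree $1$ or $3$, with its remainder, and integrate. The regions outside the chart, in $M$ and in $\mathbb R^d$, contribute $O(e^{-c/\epsilon})$ times the norm of $f$. The terms of order $\epsilon^{1/2}$ and $\epsilon^{3/2}$ are odd and vanish. The density $\pi^{-d/2}e^{-|\xi|^2}$ has covariance $I/2$, so the coefficient of $\epsilon$ is $\frac14\Delta f+\omega f$, with $\omega$ the mean of $P_0$.
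\end{proof}

\subsection{Concentration}

\begin{lemma}\label{lem:conc}
Let $\delta\le1$, and let $z_1,\dots,z_N$ be either the data or the landmarks. Let $g_t:M\to\mathbb R$ be indexed by the points $t$ of a fixed compact Riemannian manifold, with
\[
|g_t|\le C\epsilon^{-d/2},\qquad\norm{g_t}_1\le C,\qquad|\nabla_tg_t|\le C\epsilon^{-d/2-1}.
\]
Then $\sup_t\big|\frac1N\sum_jg_t(z_j)-\E g_t(z_1)\big|=O(\delta)$ with probability at least $1-m^{-2}$.
\end{lemma}

\begin{proof}
The variance of $g_t(z_1)$ is at most $C\epsilon^{-d/2}$, and $N\ge m$. By Bernstein's inequality, for fixed $t$ and $B\ge1$, a deviation larger than $B\delta$ has probability at most $2\exp(-cBm\epsilon^{d/2}\delta^2)=2m^{-cB}$. Take a union bound over an $m^{-4}$-net with at most $m^C$ points, and choose $B$ large. Since $\delta\le1$ forces $\epsilon^{-d/2}\le m$, we have $|\nabla_tg_t|\le Cm^3$. Passing from the net to all $t$ thus costs $C/m\le C\delta$.
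\end{proof}

\section{Proof of Proposition \ref{prop:kernel} and Theorem \ref{thm:point} -- pointwise convergence}\label{app:point}

\begin{proof}[Proof of Proposition \ref{prop:kernel}]
\emph{The landmarks.} For $t=(x,x')\in M\times M$, put $g_t(z)=k(x,z)k(z,x')/w(x,x')$. The function $z\mapsto|x-z|^2+|z-x'|^2$ has a uniformly bounded Hessian on $M$. It is therefore within $C\epsilon$ of its minimum on the geodesic ball of radius $\sqrt\epsilon$ about a minimizer. Integrating over this ball gives
\[
w(x,x')\ge c\,\epsilon^{d/2}\max_{z\in M}k(x,z)k(z,x'),
\]
that is, $g_t\le C\epsilon^{-d/2}$. Clearly $\norm{g_t}_1\le C$. Also $|\nabla k|\le Ck/\epsilon$, hence $|\nabla w|\le Cw/\epsilon$ and $|\nabla_tg_t|\le Cg_t/\epsilon$. As $\E g_t(y_1)=\kappa$, Lemma \ref{lem:conc} gives \eqref{eq:land}.

\emph{The data.} Let $t=(y,e_1,\dots,e_d)$ range over the orthonormal frames of $M$. By \eqref{eq:mom}, Lemma \ref{lem:conc} applies to each of the finitely many families
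\[
k(y,z)\,(v/\sqrt\epsilon)^\alpha\quad(|\alpha|\le3),\qquad k(y,z)\,|z-y|^4/\epsilon^2 .
\]
Let $\Omega$ be the intersection of all the events obtained so far. On $\Omega$, the values of $\widehat G(v^\alpha)$ and $G(pv^\alpha)$ at $y$ differ by $O(\delta\epsilon^{|\alpha|/2})$. The remainder in \eqref{eq:taylor} contributes $O(\epsilon^2\norm f_{C^4})$ to each of $\widehat Gf(y)$ and $G(pf)(y)$. This proves \eqref{eq:data} for all $f$ at once, by a use of Taylor's formula familiar from \cite{Calder}.

\emph{The consequences.} Taking $f=1$ in \eqref{eq:data} and using Lemma \ref{lem:G} gives the estimate for $s$. By the definition of $w$,
\begin{equation}\label{eq:factor}
\frac1n\sum_jw(x,x_j)f(x_j)=G\big(p^{-2}\widehat Gf\big)(x).
\end{equation}
So $q=(1+O(\delta))G(p^{-2}s)=(1+O(\theta))p^{-1}$. Finally, $f=(u-u(y))^2$ and its gradient vanish at $y$, and $H(pf)(y)=\frac12p(y)|\nabla u(y)|^2$. By \eqref{eq:data} and Lemma \ref{lem:G}, $\widehat Gf(y)=\tau p(y)|\nabla u(y)|^2+O(\epsilon\theta\norm u_{C^4}^2)$. Division by $s(y)$ gives \eqref{eq:second}.
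\end{proof}

From now on we work on $\Omega$, and every argument is deterministic.

\begin{proof}[Proof of Theorem \ref{thm:point}]
Assume $\norm u_{C^4}=1$, fix $x\in M$, and put $f=u-u(x)$. We have $G|f|(x)\le C\sqrt\epsilon$ by \eqref{eq:mom}, and $\widehat G|f|\le C(|f|+\sqrt\epsilon)$ by \eqref{eq:deg} and \eqref{eq:second}. Using \eqref{eq:land} and \eqref{eq:factor}, and then \eqref{eq:data}, we get
\[
q(x)(Tu-u)(x)=G\big(p^{-2}\widehat Gf\big)(x)+O(\delta\sqrt\epsilon)=G\big(p^{-2}G(pf)\big)(x)+O(\epsilon\eta).
\]
By the two parts of Lemma \ref{lem:G},
\[
G\big(p^{-2}G(pf)\big)=f/p+\epsilon\big(H(f/p)+p^{-2}H(pf)\big)+O(\epsilon^2).
\]
At $x$, the terms in which $f$ is not differentiated vanish. The terms in $\nabla f$ cancel, since $\nabla(1/p)+p^{-2}\nabla p=0$. What remains is $\tau\Delta u(x)/p(x)+O(\epsilon^2)$. Now divide by $\tau q(x)$ and use \eqref{eq:deg}.
\end{proof}

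\section{Proof of Theorem \ref{thm:main} -- spectral convergence}\label{app:spec}

The proof has two parts, one for the eigenvalues and one for the supremum norm. Both rest on the following lemma.

\begin{lemma}[Local averaging]\label{lem:Q}
For every $f:\mathcal X\to\mathbb R$,
\begin{gather}
\norm f_\mu^2=(1+O(\theta))\int_M\E_yf^2\,dV(y),\qquad\tau\En(f)=(1+O(\theta))\int_M\Var_yf\,dV(y),\label{eq:forms}\\
(1-C\theta)\norm f_\mu^2\le\norm{Qf}_2^2+\tau\En(f),\qquad\norm{Qf}_1\le C\norm f_{L^1(\mu)},\label{eq:norms}\\
\norm{\nabla Qf}_2^2\le(1+C\theta)\,\En(f).\label{eq:energy}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:land}, and because $s^2p^{-2}=1+O(\theta)$,
\[
\frac1{n^2}\,\widehat w(x_i,x_j)=(1+O(\theta))\int_M\nu_y(x_i)\nu_y(x_j)\,dV(y).
\]
Multiply by the nonnegative numbers $f(x_i)^2$, $\frac12(f(x_i)-f(x_j))^2$ or $|f(x_i)|$, and sum over $i$ and $j$. The first two choices give \eqref{eq:forms}, and the third gives the bound for $\norm{Qf}_1$. The other half of \eqref{eq:norms} follows from \eqref{eq:forms} and $\E_yf^2=Qf(y)^2+\Var_yf$.

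For \eqref{eq:energy}, take a unit vector $e\in T_yM$ and put $\ell(z)=\langle e,z-y\rangle$. The derivative of $\log k(\cdot,x_j)$ at $y$ along $e$ is $\ell(x_j)/\tau$, so $\partial_eQf(y)=\Cov_y(f,\ell)/\tau$. By Cauchy--Schwarz and \eqref{eq:second} with $u=\ell$,
\[
|\partial_eQf(y)|^2\le\tau^{-2}\,\E_y\ell^2\,\Var_yf\le(1+C\theta)\,\tau^{-1}\Var_yf .
\]
Maximize over $e$, integrate over $y$, and use \eqref{eq:forms}.
\end{proof}

\subsection{Part 1: the eigenvalues}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
\emph{Upper bound.} Let $u\in\operatorname{span}(u_1,\dots,u_i)$ with $\norm u_2=1$. In the $L^2$ space of the measure $\nu_y(dx)\,dV(y)$ on $\mathcal X\times M$, consider $U(x,y)=u(x)$ and the unit vector $U'(x,y)=u(y)$. By \eqref{eq:second} and \eqref{eq:sob},
\[
\norm{U-U'}^2\le b:=\tau(\lambda_i+CS\theta),
\]
and $b<1$ because $\tau\Lambda\le S\theta\le c$. Thus $U\neq0$, so restriction to $\mathcal X$ is injective on the span. Moreover, the squared sine of the angle between $U$ and $U'$ is at most $b$. Now $\int\Var_yu\,dV(y)$ is the squared distance from $U$ to the functions of $y$ alone, which include the multiples of $U'$. It is therefore at most $b\norm U^2$. By \eqref{eq:forms}, $\tau\En(u)\le(1+C\theta)b\norm u_\mu^2$, and the min--max principle gives $\widehat\lambda_i\le\lambda_i+CS\theta$. In particular, for small $c$,
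\begin{equation}\label{eq:range}
\widehat\lambda_i\le\Lambda\le1/(2\tau).
\end{equation}

\emph{Lower bound.} Let $f$ lie in the span of the first $i$ eigenvectors of $(I-A)/\tau$, with $\norm f_\mu=1$. Then $\En(f)\le\widehat\lambda_i\le\Lambda$, so \eqref{eq:norms} and \eqref{eq:energy} give
\[
\norm{Qf}_2^2\ge1-C\Lambda\theta\ge\tfrac12,\qquad\norm{\nabla Qf}_2^2\le(1+C\theta)\widehat\lambda_i .
\]
Thus $Q$ is injective on this span, and the min--max principle on $M$ gives $\lambda_i\le(1+C\Lambda\theta)\widehat\lambda_i\le\widehat\lambda_i+CS\theta$.
\end{proof}

\subsection{Part 2: from $L^2$ to $L^\infty$}

\begin{lemma}\label{lem:sup}
If $0\le\lambda\le\Lambda\le1/(2\tau)$, then every $f\in C(M)$ satisfies
\[
\norm f_\infty\le\norm{(L-\lambda)f}_\infty+C\Lambda^{d/4}\norm f_\mu .
\]
\end{lemma}

\begin{proof}
Choose an integer $N$ with $1/(4\Lambda)\le N\tau\le1/(2\Lambda)$. Since $T$ is a contraction and $\Lambda\ge1$,
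\[
\norm{f-T^Nf}_\infty\le N\tau\norm{Lf}_\infty\le\tfrac12\norm f_\infty+\tfrac12\norm{(L-\lambda)f}_\infty .
\]
It remains to show that $|T^Nf(x)|\le C(N\tau)^{-d/4}\norm f_\mu$ for each $x\in M$. We have $T^jf(x)=\langle h_j,f\rangle_\mu$, where
\[
h_1=\frac{\widehat w(x,\cdot)}{q(x)q(\cdot)},\qquad h_{j+1}=Ah_j
\]
are probability densities with respect to $\mu$. Put $a_j=\norm{h_j}_\mu^2$, and let $j$ maximize $(j\tau)^{d/2}a_j$ over $1\le j\le N$. By Cauchy--Schwarz, it suffices to bound this maximum by a constant.

Applying \eqref{eq:nash} to $Qh_j$ and using \eqref{eq:norms} and \eqref{eq:energy}, we get
\[
a_j\le C(r+\tau)\En(h_j)+Cr^{-d/2}\qquad(0<r\le1).
\]
If $j\ge2$, the inequality $A^2(I-A)\le I-A^2$ and the choice of $j$ give
\[
\tau\En(h_j)\le a_{j-1}-a_j\le\Big(\big(\tfrac j{j-1}\big)^{d/2}-1\Big)a_j\le\frac{Ca_j}j .
\]
Hence $a_j\le C_1\frac{r+\tau}{j\tau}a_j+Cr^{-d/2}$ for a constant $C_1\ge1$. If $j\ge4C_1$, take $r=j\tau/(4C_1)$. The first term is then at most $a_j/2$, so $(j\tau)^{d/2}a_j\le C$. If $j<4C_1$, the same bound follows from $a_j\le a_1\le\max h_1\le C\tau^{-d/2}$, where the last step uses \eqref{eq:land}, \eqref{eq:deg} and $w\le C\epsilon^{-d/2}$.
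\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $\rho=(L-\lambda_i)u_i$. Since $\mu$ has bounded mass, Theorem \ref{thm:point} and \eqref{eq:sob} give
\[
\norm\rho_\mu\le C\norm\rho_\infty\le CS^{1/2}\eta .
\]
For small $c$, part (a) gives $|\widehat\lambda_j-\lambda_j|\le\gamma/4$ for $j\le K$. As $i<K$ and $\lambda_i$ is simple, $\widehat\lambda_i$ is simple and $|\widehat\lambda_j-\lambda_i|\ge\gamma/2$ for all $j\neq i$. By \eqref{eq:range}, $\widehat u_i$ is defined and Lemma \ref{lem:sup} is available.

Write $u_i=u^\parallel+u^\perp$ on $M$, where $u^\parallel$ is a multiple of $\widehat u_i$ and $\langle u^\perp,\widehat u_i\rangle_\mu=0$. The decomposition
\[
\rho=(\widehat\lambda_i-\lambda_i)u^\parallel+(L-\lambda_i)u^\perp
\]
is orthogonal in $L^2(\mu)$, so both terms have norm at most $\norm\rho_\mu$. In particular, $\norm{u^\perp}_\mu\le2\norm\rho_\mu/\gamma$. Lemma \ref{lem:sup} with $\lambda=\widehat\lambda_i$ bounds the first term uniformly by $C\Lambda^{d/4}\norm\rho_\mu$. Hence $\norm{(L-\lambda_i)u^\perp}_\infty\le C\Lambda^{d/4}\norm\rho_\infty$. A second use of the lemma, with $\lambda=\lambda_i$, gives
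\[
\norm{u^\perp}_\infty\le C\Lambda^{d/4}\norm\rho_\infty/\gamma\le CS\eta/\gamma .
\]
It follows that $\big|\norm{u^\parallel}_2-1\big|\le\norm{u^\perp}_2\le CS\eta/\gamma\le\frac12$. Since $\pm\widehat u_i=u^\parallel/\norm{u^\parallel}_2$ and $\norm{u_i}_\infty\le CS^{1/2}$, we conclude that
\[
\norm{\pm\widehat u_i-u_i}_\infty\le2\norm{u^\perp}_\infty+2\norm{u^\perp}_2\norm{u_i}_\infty\le CS^{3/2}\eta/\gamma .\qedhere
\]
\end{proof}

\end{document}
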